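\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\begin{document}
\title{A Greedy Cleaner Cleans the Whole Poisson Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strip $\R\times[0,w]$ carries a homogeneous Poisson process of ``dust
particles'', and a worker repeatedly jumps to the nearest remaining particle and
removes it. We prove that, for every width and every intensity, all particles
are removed with probability 1, in contrast with what happens on the line. The
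same holds for cylinders and half-cylinders with bounded cross-section in every
dimension $d\ge2$. We also show that the time needed to clean any given section
has infinite mean.
\end{abstract}

\section{Introduction}

In the greedy cleaning problem, dust particles are placed at the points of a
homogeneous Poisson process in an unbounded subset of Euclidean space. A worker
jumps to the nearest particle, removes it, and repeats this forever. The basic
question is whether every particle is eventually removed. Bordenave, Foss and
Last \cite{BFL} survey the problem.

On the real line the answer is negative. The cleaned set is an interval, the
worker jumps across it finitely many times, and a halfline is never visited.
Several one-dimensional variants have been solved. Gabrysch and Th\"ornblad
\cite{GT} treat inhomogeneous intensities. Foss and Mountford \cite{FM} consider
many workers on a star of halflines and find when several of them escape along
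the same halfline. For the related service models, where new particles keep
arriving, see \cite{FRS} and \cite{RS}.

Two-dimensional state spaces have been much harder. Foss and Mountford \cite{FM}
point out that the answer is not known for the plane, for a cone, or for a slab;
see also the recent account in \cite{BCGT}. The slab, or strip,
$\R\times[0,w]$ differs from the line because the worker can pass a particle
without removing it. Such particles may later serve as stepping stones for a
return. Simulations by Santos et al.\ \cite{Sa} and Boyer \cite{Bo} show backward
excursions of all sizes, and Rolla, Sidoravicius and Tournier \cite{RST}
suggested on this basis that the strip is cleaned completely.

The closest rigorous results concern two substitutes for the strip. In \cite{RST}
the particles lie on the line and some of them, chosen at random, need two
visits. It is shown there that all particles are removed, and that the time to
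cross the origin has infinite mean. Gabrysch \cite{G} adapted the argument to two
parallel lines. In both models a returning worker removes everything in its way,
so its return is monotone. In the strip, the returning worker again leaves
particles behind and may turn again, and there is no bound on the number of times
it passes a given place. Moreover, which of two particles is nearer depends on
the position of the worker across the strip, so there is no natural order on the
particles.

In this paper we solve the problem for the strip. We prove that a strip of any
width is cleaned completely, and so is any cylinder with bounded cross-section in
any dimension $d\ge2$. We also prove that the cleaning times have infinite mean.
The whole plane and cones are not covered by our method.

Two ideas are taken from \cite{RST}. The first is to argue by contradiction,
using a stationary set of missed particles along which the worker can walk back.
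The second is that a worker whose backward excursions have finite mean can escape
to infinity. Empty intervals are used to force visits in \cite{G}. The new part
is a comparison between a worker that leaves a particle behind and a worker that
turns round near that particle. It replaces the monotonicity used in
\cite{RST,G}.

The paper has the following structure. Section 2 states the results and outlines
the proof, and Section 3 contains notation and elementary facts. Section 4
develops the comparison, and Section 5 applies it to a worker that has been
turned back. We prove Theorem \ref{th1} and Corollary \ref{cor3} in Section 6, and
Theorem \ref{th2} in Section 7. Section 8 contains an auxiliary construction on a
finite segment, which relies only on Section 3. The Appendix lists the facts on
Poisson processes that we need.

\section{Model Description and Main Results}

Let $d\ge2$ and let $S\subset\R^{d-1}$ be the closure of a nonempty bounded open
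set. The state space is either the cylinder $\R\times S$ or the half-cylinder
$(-\infty,0]\times S$, with the Euclidean distance. The strip corresponds to
$S=[0,w]$. For a point $x$, we call its first coordinate $\bar x\in\R$ the
\emph{abscissa}, and its component $x^\perp\in S$ the \emph{height}.

Let $\Pi$ be a Poisson process on $\R\times S$ with constant intensity
$\lambda>0$. The dust particles are the points of $\Pi$ in the state space. The
worker starts from a fixed point $X_0$ of the state space, and $X_{n+1}$ is the
particle nearest to $X_n$ among those not in $\{X_0,\ldots,X_n\}$.

\begin{thm}\label{th1}
For all $d\ge2$, $S$, $\lambda$ and $X_0$, both in the cylinder and in the
half-cylinder,
\[
\PP(\mbox{every dust particle is eventually removed})=1.
\]
In particular, in the cylinder, $\limsup\bar X_n=\infty$ and
$\liminf\bar X_n=-\infty$ a.s.
\end{thm}

Let $I$ be a bounded interval of positive length such that $I\times S$ lies in
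the state space. Let $T_I$ be the first time at which no particle remains in
$I\times S$, and let $D_I=\max_{n\le T_I}|\bar X_n|$. Both are a.s.\ finite by
Theorem \ref{th1}.

\begin{thm}\label{th2}
In the setting of Theorem \ref{th1}, $\EE D_I=\infty$ and $\EE T_I=\infty$.
\end{thm}

Since Theorem \ref{th1} holds for every width, it also applies to some regions of
unbounded width.

\begin{cor}\label{cor3}
For every $\lambda>0$ there is a concave function $f:[0,\infty)\to[1,\infty)$,
tending to infinity, such that the worker started from the origin a.s.\ removes
all particles of a Poisson process of intensity $\lambda$ in the convex region
$\{(t,y):t\ge0,\ 0\le y\le f(t)\}$.
\end{cor}

Here is an outline of the proof of Theorem \ref{th1}. If a particle can survive,
there is a stationary worker that travels from $-\infty$ to $+\infty$ and misses
a positive density of particles. A gap in the dust may turn this worker back. By
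stationarity, the depth of the resulting excursion has finite mean.

Now turn the worker back for good, by erasing everything in front of it. Suppose
that on its way back it leaves a particle $p$ behind and travels a further
distance $n$. We change the dust near $p$ so that the stationary worker itself
turns there and goes back by about $n$. This shows that the probability of
leaving $p$ behind is summable in $n$. Hence the returning worker makes only
short jumps compared with its distance from the turning point. A finite gap would
then have turned the stationary worker back for good, which is impossible.

The change of the dust takes place in a segment of random length $\ell$. The
length $\ell$ has probability at most of order $e^{-c\ell}$, and the change costs
a factor of about $e^{\gamma\ell}$, where $\gamma$ is the exponential cost of
cleaning a segment completely. We therefore use the comparison twice. The first
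use gives $\gamma=0$, and the second gives summability.

\section{Preliminary results}

By scaling, we may assume that $S$ has diameter at most 1, so that
\begin{equation}\label{dist}
|\bar x-\bar y|\le|x-y|\le|\bar x-\bar y|+1 .
\end{equation}
Let $\mu$ be the intensity measure of $\Pi$ and $\kappa=\mu([0,1]\times S)$.
The words ``left'' and ``right'' refer to abscissae, and translations and
reflections act on abscissae only. Positive constants $c,C$ may change from line
to line.

A \emph{configuration} is a locally finite set $\eta\subset\R\times S$. For an
interval $J$ we write $\eta_J=\eta\cap(J\times S)$. The \emph{walk on $\eta$ from
$x$} is the trajectory of a worker started at $x$ with dust $\eta\setminus\{x\}$.
It stops if the dust is exhausted. Ties are broken lexicographically. They have
probability zero in the random configurations below, so we may use reflections
freely.

The \emph{shadow} of a jump from $x$ to $y$ is the interval
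$[\bar x-|x-y|,\ \bar x+|x-y|]$. The following properties and their mirror images
are immediate from \eqref{dist} and the greedy rule.
\begin{itemize}
\item[(P1)] If $\bar x\le\bar u$ and $\bar v>\bar u+1$, then $|x-u|<|x-v|$.
\item[(P2)] If a particle $p$ is present when the worker jumps from $x$, the jump
has length at most $|\bar x-\bar p|+1$. If also $\bar x\le\bar p$, its shadow lies
in $(-\infty,\bar p+1]$.
\item[(P3)] An initial part of a walk does not change if we erase particles that
it does not visit, or add particles with abscissae outside all its shadows.
\end{itemize}

A point $a\in\eta$ is the \emph{leader} of $\eta$ if $\eta\ne\{a\}$ and all other
points of $\eta$ have abscissae greater than $\bar a+1$. By (P1), a worker that
enters $\eta$ for the first time from the left of $a$ lands at $a$. The
\emph{walk of $\eta$} is the walk on $\eta$ from its leader.

For an integer $K\ge10$, call a configuration in $[0,K)\times S$ \emph{$K$-tidy}
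if it has a leader and all shadows of its walk lie in $(-\infty,K)$. Thus the
worker cleans it without being affected by dust further to the right. Define
\[
\gamma=\inf_{K\ge10}\Big(-\frac1K\log\PP(\Pi_{[0,K)}\mbox{ is $K$-tidy})\Big).
\]
Two particles with abscissae in $[0,1)$ and $[3,4)$ form a $10$-tidy
configuration, so $0\le\gamma<\infty$.

\begin{lemma}\label{crit}
Suppose there is $c_0>0$ with the following property. For every $\delta>0$ there
is $K\ge10$ such that, with probability at least $c_0$, the configuration
$\Pi_{[0,K)}$ can be made $K$-tidy by erasing at most $\delta K$ particles. Then
$\gamma=0$.
\end{lemma}

\begin{proof}
For $\delta<\kappa$, property (M3) of the Appendix gives
\[
c_0\le\PP(\Pi_{[0,K)}\mbox{ is $K$-tidy})\sum_{m\le\delta K}\frac{(\kappa K)^m}{m!}
\le\PP(\Pi_{[0,K)}\mbox{ is $K$-tidy})\Big(\frac{e\kappa}{\delta}\Big)^{\delta K}.
\]
So $\gamma\le\delta\log(e\kappa/\delta)$. Let $\delta\to0$.
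\end{proof}

We will cut trajectories at occurrences of a fixed local pattern. Let
\begin{align*}
H&=\{\Pi_{[-50,-21)}=\emptyset,\ |\Pi_{[-21,-20)}|=1\},\\
G&=H\cap\{\Pi_{[-20,0)}=\emptyset,\ |\Pi_{[0,1)}|=1\}.
\end{align*}
On $H$, let $a$ be the particle of $\Pi_{[-21,-20)}$. On $G$, let $s_0$ be the
particle of $\Pi_{[0,1)}$. An integer $j$ is a \emph{gate} if $G$ occurs for $\Pi$
translated by $-j$. This event has positive probability and depends only on
$\Pi_{[j-50,j+1)}$.

\section{Results on gates}

The dust to the right of a gate can influence the walk to the left of it. In this
section we show that, as long as some particle survives within distance $\ell$ to
the right, this influence can be reproduced by $O(\log\ell)$ particles.

Let $\zeta\subset(-\infty,-20)\times S$ be a configuration and let $\ell,n\ge1$ be
integers. A finite nonempty set $Q\subset[0,\ell]\times S$ is an
\emph{$(\ell,n)$-guide for $\zeta$} if
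\begin{itemize}
\item[(i)] it contains a point $s$ such that $\bar q\ge\bar s+19$ for all other
$q\in Q$, and
\item[(ii)] the walk on $\zeta\cup Q$ from $s$ reaches an abscissa $\le-n$ by jumps
whose shadows lie in $(-\infty,\ell+1]$.
\end{itemize}

\begin{lemma}\label{compress}
Let $\eta\subset[0,\infty)\times S$ be finite. Suppose that the walk on
$\zeta\cup\eta$ from some point of $\eta$ reaches an abscissa $\le-n$ while a
particle $p\in\eta$ with $\bar p\le\ell$ is still present. Then there are a
nonempty set $Q_0\subset\eta_{[0,\ell]}$ and disjoint unit intervals
$J_1,\ldots,J_r\subset[0,\ell]$, with $r\ge0$ and $|Q_0|+r\le6\log\ell$, such that
$Q_0\cup\{b_1,\ldots,b_r\}$ is an $(\ell,n)$-guide for $\zeta$ for every choice of
$b_i\in J_i\times S$.
\end{lemma}

\begin{proof}
Stop the walk when it first reaches an abscissa $\le-n$. It has made $k\ge1$
stays in $\eta$, each followed by a stay in $\zeta$. Let $v_i$ and $u_i$ be the
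first and the last point of the $i$th stay in $\eta$. They may coincide.

The jump from $u_i$ is longer than $\bar u_i+20$. So every $z\in\eta$ present at
that moment has $|\bar z-\bar u_i|>\bar u_i+19$. Since $\bar z\ge0$,
\begin{equation}\label{double}
\bar z>2\bar u_i+19 .
\end{equation}
This applies to $p$ and to all points of later stays. Hence $\bar u_i<\ell/2$ and
$\ell>19(2^k-1)$, so $k\le\log_2\ell$. For $i\ge2$, the worker jumps from $\zeta$
to $v_i$ while $u_i$ is present, so (P1) gives $\bar v_i\le\bar u_i+1$.

Let $Q_0=\{u_1,v_2,u_2,\ldots,v_k,u_k\}$ and $h_m=10(3/2)^m$, $m\ge0$. For each
$i\ge2$, select all intervals $[h_m,h_m+1]$ contained in
$(\bar v_i+2,\bar u_i-2)$. These are $J_1,\ldots,J_r$. We have
\[
|Q_0|+r\le2\log_2\ell+\log_{3/2}\ell\le6\log\ell .
\]
Choose a \emph{new point} over each selected interval, and let $Q$ consist of
$Q_0$ and the new points. Condition (i) holds with $s=u_1$, by \eqref{double}. For
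$i\ge2$, the $i$th \emph{chain} consists of $v_i$, then the new points selected
for $i$ from left to right, and then $u_i$.

We claim that the walk on $\zeta\cup Q$ from $u_1$ is the original walk from $u_1$
on, with the $i$th stay in $\eta$ replaced by the $i$th chain. We check this jump
by jump.

Consider a jump from $u_i$ or from a point of the following stay in $\zeta$. The
remaining points of $\zeta\cup Q_0$ were all present at the corresponding moment
of the original walk, and they include the original target. If any new point
remains, then so does $v_{i+1}$, which is nearer by (P1). So the jump is the same
as before. Its shadow lies in $(-\infty,\ell+1]$, by (P2) applied to $p$ in the
original walk.

Next, let $x,x'$ be consecutive distinct points of the $i$th chain. If
$\bar x'<\bar x$, then $x=v_i$, $x'=u_i$ and $|x-x'|\le2$, while all other remaining
particles are at distance at least 18 from $x$. Suppose that $\bar x'\ge\bar x$.
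All other remaining points of $Q$ have abscissae greater than $\bar x'+1$, so they
are farther from $x$ than $x'$ is. Let $m$ be least with $h_m>\bar x+2$. Since
$\bar x>19$, we have $h_m\le\frac32(\bar x+2)$. Either $[h_m,h_m+1]$ is selected
for $i$ and contains $\bar x'$, or $\bar u_i\le h_m+3$. In both cases
$\bar x'\le h_m+3$, so
\[
|x-x'|\le\bar x/2+7<\bar x+20,
\]
and $x'$ is nearer to $x$ than any point of $\zeta$. Thus the worker jumps from $x$
to $x'$. The shadow of this jump ends before $\bar u_i+4\le\ell+1$. This proves the
claim and condition (ii).
\end{proof}

A \emph{rule} is a measurable map that assigns to $\Pi_{(-\infty,-20)}$ one of its
subsets $\zeta$. One should think of $\zeta$ as the dust that remains to the left
of a gate at 0. By translation, a rule gives a set
$\zeta_j\subset\Pi_{(-\infty,j-20)}$ for each integer $j$, with $\zeta_0=\zeta$.
For a given rule, put
\[
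F(\ell,n)=\sum_{1\le m\le6\log\ell}\ \int
\PP\big(H,\ \{q_1,\ldots,q_m\}\mbox{ is an $(\ell,n)$-guide for }\zeta\big)\,\mu^m(dq).
\]

For integers $t$ and $n\ge0$, let $j$ be the largest gate with $j\le t$. Let
$A(t,n)$ be the event that, for some finite $\eta\subset\Pi_{[j,\infty)}$, the walk
on $\zeta_j\cup\eta$ from some point of $\eta$ reaches an abscissa $\le t-n$ while a
particle of $\eta$ with abscissa $\le t+1$ is still present. The probability
\[
\varphi(n)=\PP(A(t,n))
\]
does not depend on $t$ and is non-increasing in $n$.

\begin{prop}\label{compare}
There are $c,C>0$ such that, for every rule and all integers $1\le\ell_0\le n$,
\[
\varphi(2n)\le Ce^{-c\ell_0}+C\sum_{\ell\le\ell_0}e^{-c\ell}F(\ell,n).
\]
\end{prop}

\begin{proof}
With $j$ as above, $\PP(t+1-j>\ell_0)\le Ce^{-c\ell_0}$. Fix $\ell\le\ell_0$. After
translation by $-(t+1-\ell)$, the event $A(t,2n)\cap\{t+1-j=\ell\}$ becomes the
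event $A_\ell$ that $A(\ell-1,2n)$ occurs and 0 is the largest gate not exceeding
$\ell-1$.

Let $N_\ell$ be the number of gates among the sites $60i$, $1\le i\le(\ell-1)/60$.
These gates are determined by disjoint sections of $(0,\infty)\times S$. So
$N_\ell$ is binomial and independent of $(H,\zeta)$, and adding one particle changes
it by at most 1.

On $A_\ell$, the event $H$ occurs and $N_\ell=0$. Also Lemma \ref{compress} applies,
since $\ell-1-2n\le-n$. Therefore
\[
\one_{A_\ell}\le\one_H\one_{\{N_\ell=0\}}
\sum_{\substack{k\ge1,\ r\ge0\\ k+r\le6\log\ell}}\kappa^{-r}
\sum_{q}\int\one\{q\cup b\mbox{ is an $(\ell,n)$-guide for }\zeta\}\,\mu^r(db),
\]
where $q$ runs over $k$-tuples of distinct points of $\Pi_{[0,\ell]}$, and tuples
are identified with sets. We take expectations using the Mecke formula
\eqref{mecke}. Adding $q$ to $\Pi$ does not affect $H$ or $\zeta$, and
$N_\ell(\Pi\cup q)=0$ implies $N_\ell(\Pi)\le6\log\ell$. By independence,
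\[
\PP(A_\ell)\le\PP(N_\ell\le6\log\ell)\cdot6\log\ell\cdot
\max(1,\kappa^{-1})^{6\log\ell}\,F(\ell,n).
\]
The first factor is exponentially small in $\ell$, and the next two grow at most
polynomially. Summing over $\ell\le\ell_0$ completes the proof.
\end{proof}

Call a rule \emph{summable} if for every $\eps>0$ there is $C_\eps<\infty$ such that
\begin{equation}\label{summable}
\sum_{n\ge1}F(\ell,n)\le C_\eps e^{(\gamma+\eps)\ell}\qquad\mbox{for all }\ell\ge1.
\end{equation}

\begin{cor}\label{twice}
For a summable rule, $\varphi(n)\to0$. If in addition $\gamma=0$, then
$\sum_n\varphi(n)<\infty$.
\end{cor}

\begin{proof}
For the first statement, let $n\to\infty$ and then $\ell_0\to\infty$ in Proposition
\ref{compare}. For the second, take $\ell_0=n$, sum over $n$, and use
\eqref{summable} with $\eps<c$.
\end{proof}

\section{Results on the returning worker}

On the event $G$, the \emph{returning worker} performs the walk on
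$\zeta\cup\{s_0\}$ from $s_0$. We call a rule \emph{regular} if the following
hold a.s.\ on $G$.
\begin{itemize}
\item[(R1)] For every $\delta>0$, we have $\zeta_{[-(1+\delta)t,-t)}\ne\emptyset$ for
all large $t$.
\item[(R2)] For every gate $j\le-21$, the walk on $\zeta_j\cup\Pi_{[j,1)}$ from some
point of $\Pi_{[j,1)}$ visits $s_0$, and the dust remaining at that moment is
exactly $\zeta$.
\end{itemize}

\begin{lemma}\label{link}
For a regular rule, the following holds a.s.\ on $G$. Let $t$ and $n\ge0$ be
integers, $p\in\zeta_{[t,t+1)}$ and $\cE\subset\zeta_{[t+1,0)}$. If the walk on
$(\zeta\setminus\cE)\cup\{s_0\}$ from $s_0$ reaches an abscissa $\le t-n$ while $p$
is present, then $A(t,n)$ occurs.
\end{lemma}

\begin{proof}
Let $j$ be the largest gate with $j\le t$. Note that $t\le-21$. Take
$\eta=\Pi_{[j,1)}\setminus\cE$. The walk in (R2) does not visit $\cE$ before $s_0$. By
(P3), the walk on $\zeta_j\cup\eta$ from the same point arrives at $s_0$ with
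remaining dust $\zeta\setminus\cE$. It then continues as in the statement.
\end{proof}

The next lemma will be used to show that $\gamma=0$.

\begin{lemma}\label{forget}
Consider a regular rule with $\varphi(n)\to0$, and let $\delta>0$. There are an
integer $K_0\ge1$ and, on $G$, a random set $\cE\subset\zeta$ such that the walk $V$
on $(\zeta\setminus\cE)\cup\{s_0\}$ from $s_0$ has the following properties.
\begin{itemize}
\item[(a)] For every positive multiple $K$ of $K_0$, it visits all of
$(\zeta\setminus\cE)_{[-K,0)}$ before any particle with abscissa less than $-K$.
\item[(b)] For every such $K$, $\EE\big(\one_G|\cE_{[-K,0)}|\big)\le\delta K$.
\item[(c)] The union of its shadows is a.s.\ bounded from above.
\end{itemize}
\end{lemma}

\begin{proof}
Run the returning worker with one modification. For each $i\ge1$, when it first
lands at an abscissa less than $-iK_0$, erase all remaining particles with
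abscissae $\ge-iK_0$. Let $\cE$ be the set of erased particles. By (P3) the
resulting trajectory is $V$, and (a) holds.

Let $t=-iK_0+n$, where $0\le n<K_0$. If a particle of $\zeta_{[t,t+1)}$ is erased, it
is present when the worker first goes below $-iK_0=t-n$. The particles erased
before that jump have abscissae $\ge-(i-1)K_0\ge t+1$. So $A(t,n)$ occurs, by Lemma
\ref{link}. The Cauchy--Schwarz inequality gives
\[
\EE\big(\one_G|\cE_{[-iK_0,-(i-1)K_0)}|\big)\le(\kappa+\kappa^2)^{1/2}
\sum_{0\le n<K_0}\varphi(n)^{1/2}.
\]
This is at most $\delta K_0$ if $K_0$ is large, which proves (b).

Finally, consider a jump from a point with abscissa in $[-iK_0,-(i-1)K_0)$. By (a),
no particle to the left of $-iK_0$ has yet been visited or erased. By (R1) and (P2),
if $i$ is large the jump has length at most $K_0+iK_0/10+1$, and its shadow lies in
$(-\infty,0)$. This covers all but finitely many jumps, and (c) follows.
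\end{proof}

\begin{prop}\label{contra}
If $\gamma=0$, then no rule is both regular and summable.
\end{prop}

\begin{proof}
Suppose there is such a rule. By Corollary \ref{twice}, $\sum_n\varphi(n)<\infty$. By
the Borel--Cantelli lemma, a.s.\ only finitely many of the events
$A(t,\lfloor|t|/10\rfloor)$, $t=-1,-2,\ldots$, occur.

Work on $G$, and let $p\in\zeta_{[t,t+1)}$ with $-t$ large. By Lemma \ref{link} with
$\cE=\emptyset$, the returning worker visits $p$ before any particle with abscissa
$\le1.1\,t$. By (R1), $\zeta$ has a particle with abscissa in $[1.2\,t,1.1\,t]$. So the
jump from $p$ has length at most $|t|/5+2$, and its shadow lies in $(-\infty,0)$.
Hence the union of all shadows of the returning worker is a.s.\ bounded from above.

The set $\zeta$ is infinite, so the returning worker tends to $-\infty$. Therefore,
for some $\ell\ge2$, with positive probability $G$ occurs and $\{s_0\}$ is an
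$(\ell,n)$-guide for $\zeta$ for every $n$. On the other hand,
\begin{align*}
&\PP(G,\ \{s_0\}\mbox{ is an $(\ell,n)$-guide for }\zeta)\\
&\qquad=e^{-21\kappa}\int_{[0,1)\times S}
\PP(H,\ \{q\}\mbox{ is an $(\ell,n)$-guide for }\zeta)\,\mu(dq)\le F(\ell,n),
\end{align*}
which tends to 0 as $n\to\infty$ by \eqref{summable}. This is a contradiction.
\end{proof}

\section{Proof of complete cleaning}

Assume that Theorem \ref{th1} fails, in the cylinder or in the half-cylinder. We
will construct a regular summable rule and show that $\gamma=0$, contradicting
Proposition \ref{contra}.

\begin{lemma}\label{start}
With positive probability, $\Pi_{[0,\infty)}$ has a leader and its walk misses one
of its particles.
\end{lemma}

\begin{proof}
Suppose that a particle $p$ is never removed. By (P2), any jump across the abscissa
$\bar p$ lands in $[\bar p-1,\bar p+1]\times S$. So there are finitely many such
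jumps, and the abscissa of the worker is bounded from one side. Using a reflection,
(P3) and a translation, we see that with positive probability
$\eta=\Pi_{[10,\infty)}$ contains a point $y$ such that the walk on $\eta$ from $y$
misses a particle of $\eta$.

Since $d\ge2$, the heights of the particles are a.s.\ distinct. So the segment from
$(3,y^\perp)$ to $y$ is at a positive distance from $\eta\setminus\{y\}$. Add to
$\eta$ the point $(1,y^\perp)$, and equally spaced points along this segment,
starting with $(3,y^\perp)$, with spacing smaller than that distance. The new
configuration has leader $(1,y^\perp)$. Its walk runs through all added points to
$y$ and continues as before, so it misses a particle.

All of this remains true if the added points are moved slightly, and every
neighbourhood of a point of $\R\times S$ has positive $\mu$-measure. Also,
$\Pi_{[0,10)}$ is empty with positive probability, independently of $\eta$. So, for
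some $m$ and a set of $m$-tuples $q$ of positive $\mu^m$-measure,
$\Pi_{[0,\infty)}\cup q$ has the required property with positive probability. The
lemma follows from (M1) of the Appendix.
\end{proof}

A walk on $\Pi_{[0,\infty)}$ that misses $p$ makes finitely many jumps from the left
of $p$. By (P2), its other shadows lie in $[\bar p-1,\infty)$. So we may fix an
integer $L\ge1$ such that the event
\[
R=\{\Pi_{[-L,0)}=\emptyset,\ \Pi_{[0,\infty)}\mbox{ has a leader, and all shadows of
its walk lie in }(-L,\infty)\}
\]
occurs with positive probability together with the event of Lemma \ref{start}. Call
an integer $j$ a \emph{regeneration site} if $R$ occurs for $\Pi$ translated by $-j$.
By ergodicity, these sites are a.s.\ unbounded in both directions.

Let $j<j'$ be regeneration sites. The walk of $\Pi_{[j,\infty)}$ is infinite, so it
visits $\Pi_{[j',\infty)}$, and it does so first at the leader. By (P3), it then
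coincides with the walk of $\Pi_{[j',\infty)}$. So all these walks are tails of one
doubly infinite path $\Gamma$, the \emph{stationary worker}. The construction
commutes with integer translations. Each jump of $\Gamma$ goes to the nearest
particle of $\Pi$ not visited earlier. If $j$ is a regeneration site, $\Gamma$ never
leaves $[j,\infty)\times S$ after entering it.

\begin{lemma}\label{rule}
There is a regular rule such that, a.s.\ on $H\cap\{\Pi_{[-20,-19)}=\emptyset\}$, the
dust remaining when $\Gamma$ arrives at $a$ is $\zeta\cup\Pi_{[-20,\infty)}$.
\end{lemma}

\begin{proof}
Fix $y_0\in S$. On $H$, for $k\ge21$, run the walk on $\Pi_{[-k,-20)}$ from
$(-k-1,y_0)$ until it arrives at $a$. Let $\zeta$ be the set of particles that remain
at that moment for all large $k$. Off $H$, let $\zeta=\emptyset$. This defines a rule.

On the event in the statement, $a$ is the leader of $\Pi_{[-21,\infty)}$. So $\Gamma$
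visits $a$ before any particle of $\Pi_{[-20,\infty)}$. Let $j\le-21$ be a regeneration
site and let $k>|j|$. The walk on $\Pi_{[-k,\infty)}$ from $(-k-1,y_0)$ enters
$\Pi_{[j,\infty)}$ at its leader and then follows $\Gamma$. By (P3), it agrees with
the walk on $\Pi_{[-k,-20)}$ up to the arrival at $a$. So $\zeta_{[j,-20)}$ is what
$\Gamma$ has left in $[j,-20)\times S$ on arriving at $a$. Letting $j\to-\infty$ gives
the stated description of the dust.

By the choice of $L$, the path $\Gamma$ misses a particle with positive probability.
By the ergodic theorem, the negative integers $i$ such that $\Gamma$ misses a particle
of $\Pi_{[i,i+1)}$ a.s.\ have a positive asymptotic density. On $G$, missed particles
to the left of $-20$ belong to $\zeta$, and (R1) follows.

To check (R2), let $G$ occur and let $j\le-21$ be a gate. When $\Gamma$ arrives at the
particle of $\Pi_{[j-21,j-20)}$, the remaining dust is $\zeta_j\cup\Pi_{[j,\infty)}$.
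The set $\zeta_j$ is at distance at least 29, and the particle of $\Pi_{[j,j+1)}$ is at
distance at most 23. So $\Gamma$ jumps into $\Pi_{[j,\infty)}$. It arrives at $a$
before visiting $\Pi_{[0,\infty)}$, with remaining dust $\zeta\cup\Pi_{[0,\infty)}$. If
we erase $\Pi_{[1,\infty)}$, this part of $\Gamma$ does not change, and by the same
comparison of distances the next jump goes to $s_0$. This is (R2).
\end{proof}

\begin{lemma}\label{sum1}
The rule of Lemma \ref{rule} is summable.
\end{lemma}

\begin{proof}
Fix $\ell$ and put $j^*=\ell+20+L$. Let $B_n$ be the event that $j^*$ is a regeneration
site and there is no regeneration site in $(-n,-21]$. If $n\ge21$ and $B_n$ occurs,
the first regeneration site greater than $-n$ is some $i\in[-20,j^*]$. For given $i$,
the probability of this equals the probability that the first positive regeneration
site is $i+n$. The latter probabilities sum over $n$ to at most 1. Hence
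\begin{equation}\label{kac}
\sum_{n\ge1}\PP(B_n)\le j^*+41\le C\ell .
\end{equation}

Let $Q\subset[0,\ell]\times S$ have $m\le6\log\ell$ points and satisfy condition (i) in
the definition of a guide. Consider three events:
\begin{itemize}
\item $H$ occurs and $Q$ is an $(\ell,n)$-guide for $\zeta$;
\item $\Pi_{[-20,\ell+20)}$ is a preparation for $(Q,s)$, as provided by Lemma
\ref{prep} with $M=\ell+40$, translated by $-20$;
\item $j^*$ is a regeneration site.
\end{itemize}
They depend on disjoint parts of $\Pi$, so they are independent. The second has
probability at least $c_\eps e^{-(\gamma+\eps)(\ell+40)}$, and the third has
probability $\PP(R)$.

Suppose that all three occur, and consider the configuration $\Pi\cup Q$. By (M1), for
almost every $Q$ it a.s.\ has a stationary worker to which Lemma \ref{rule} applies.
This worker arrives at $a$ with remaining dust $\zeta\cup\Pi_{[-20,\infty)}\cup Q$,
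where $\zeta$ lies to the left of $-50$. By the definition of a preparation, it next
removes all of $\Pi_{[-20,\ell+20)}$ and jumps to $s$. By (P3) and the definition of a
guide, it then reaches an abscissa $\le-n$. Since this happens after the visit to
$a$, there is no regeneration site in $(-n,-21]$. So $B_n$ occurs for $\Pi\cup Q$.

Moreover, $Q$ can be recovered from $\Pi\cup Q$. It is the dust remaining in
$[-20,\ell+20)\times S$ when the stationary worker has left exactly $m$ particles
there. By (M2) of the Appendix,
\[
c_\eps e^{-(\gamma+\eps)(\ell+40)}\,\PP(R)\,F(\ell,n)\le\sum_{m\le6\log\ell}m!\ \PP(B_n).
\]
The sum of factorials is $e^{o(\ell)}$ and $\eps$ is arbitrary, so \eqref{kac} gives
\eqref{summable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{rule} and \ref{sum1} and Proposition \ref{contra}, it remains to show
that $\gamma=0$. Corollary \ref{twice} gives $\varphi(n)\to0$. Put
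$c_1=\PP(G)\PP(R)/4$, fix $\delta>0$, and apply Lemma \ref{forget} with $c_1\delta$ in
place of $\delta$. By (c), we can choose an integer $b\ge3$ such that
\[
\PP(G,\ \mbox{some shadow of $V$ meets }[b,\infty))\le c_1 .
\]
Let $K$ be a large multiple of $K_0$. Since $\Pi$ is mixing, with probability at
least $3c_1$ the event $G$ occurs and $-K$ is a regeneration site. By (b) and Markov's
inequality, with probability at least $c_1$ we have in addition that
$|\cE_{[-K,0)}|\le\delta K$ and that all shadows of $V$ lie in $(-\infty,b)$.

On this event, let $\beta=\Pi_{[-K,1)}\setminus\cE$. The path $\Gamma$ goes from the
leader of $\Pi_{[-K,\infty)}$ to $a$ within $\Pi_{[-K,-20)}$, and this part of $\Gamma$
avoids $\cE\subset\zeta$. So $\beta$ has the same leader, and its walk follows $\Gamma$
to $a$ and then jumps to $s_0$. By (P2), these jumps have shadows in $(-\infty,2)$.
After that the walk follows $V$, and by (a) it does so until $\beta$ is exhausted. So
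the translate of $\beta$ by $K$ is $(K+b)$-tidy.

Also, $|\Pi_{[1,b)}|\le\delta K$ with probability tending to 1 as $K\to\infty$. Hence,
with probability at least $c_1/2$, the configuration $\Pi_{[0,K+b)}$ can be made
$(K+b)$-tidy by erasing at most $2\delta K$ particles. Lemma \ref{crit} gives
$\gamma=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
We choose $0=t_1<t_2<\cdots$ inductively, and let $f(t_k)=k$, with $f$ linear of slope
$\sigma_k$ on $[t_k,t_{k+1}]$. Let $\Omega$ be the region under $f$, and $\Omega_k$ the
region under $\min(f,k)$. The latter is determined by $t_1,\ldots,t_k$.

The region $\Omega_k$ is a half-strip with a set of finite area removed. That set is
free of dust with positive probability, so Theorem \ref{th1} implies that $\Omega_k$ is
a.s.\ cleaned. Choose $r_k>k$ such that, with probability at least $1-1/k$, the worker
in $\Omega_k$ removes all particles with abscissae $\le k$ before any of its shadows
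meets $[r_k,\infty)$. Then choose $t_{k+1}$ so that $\sigma_k\le1/(kr_k^2)$ and
$\sigma_k$ is smaller than the earlier slopes.

The function $f$ is concave, and the part of $\Omega\setminus\Omega_k$ to the left of
$r_k$ has area at most $1/k$. By (P3), the worker in $\Omega$ removes all particles with
abscissae $\le k$ with probability at least $1-(1+\lambda)/k$. Let $k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

In this section we use the rule $\zeta=\Pi_{(-\infty,-20)}$. It is regular: (R1) follows
from the law of large numbers, and (R2) holds with starting point $s_0$. Assume that
$\EE D_I<\infty$. We show that the rule is summable and that $\gamma=0$, which again
contradicts Proposition \ref{contra}.

{\sc Summability.} Choose an integer $b$ with
$I\cup\{\bar X_0\}\subset(-b+21,b-1)$. Take a point $p_0\in I\times S$ whose height
differs from $X_0^\perp$, and a chain of equally spaced points on the segment from $X_0$
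to $(-b+\frac12,X_0^\perp)$. Let $E_0$ be the event that the dust with abscissae in
$(-b,b)$ consists of one particle in $I\times S$ near $p_0$ and one near each point of
the chain other than $X_0$. Then $\PP(E_0)>0$. Choose the spacing, and then the
neighbourhoods, small enough. On $E_0$, whatever the other dust is, the worker runs along
the chain to a point with abscissa in $(-b,-b+1]$ and leaves the particle near $p_0$ in
place.

Fix $\ell$, and shift the coordinates so that $-b$ becomes $\ell+20$. In the new
coordinates, let $Q\subset[0,\ell]\times S$ have $m\le6\log\ell$ points and satisfy
condition (i) for a guide. The following events are independent:
\begin{itemize}
\item $H$ occurs and $Q$ is an $(\ell,n)$-guide for $\zeta$;
\item $\Pi_{(-20,\ell+20]}$ is a preparation for $(Q,s)$, as provided by Lemma
\ref{prep} with $M=\ell+40$, reflected by $t\mapsto\ell+20-t$;
\item $E_0$ occurs.
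\end{itemize}
Suppose they all occur, and add $Q$ to the dust. The worker runs along the chain, removes
all of $\Pi_{(-20,\ell+20]}$, jumps to $s$, and then reaches an abscissa $\le-n$. The
particle near $p_0$ is still present, so $D_I\ge n$. As before, $Q$ is recovered as the
dust in $(-20,\ell+20]\times S$ when exactly $m$ particles remain there. By (M2),
\[
c_\eps e^{-(\gamma+\eps)(\ell+40)}\,\PP(E_0)\,F(\ell,n)\le
\sum_{m\le6\log\ell}m!\ \PP(D_I\ge n).
\]
Summing over $n$ gives \eqref{summable}.

{\sc The value of $\gamma$.} By Corollary \ref{twice}, $\varphi(n)\to0$. Put
$c_2=\PP(G)(1-e^{-\kappa})/2$, fix $\delta>0$, and apply Lemma \ref{forget} with
$c_2\delta$ in place of $\delta$. Let $K>50$ be a multiple of $K_0$. With probability at
least $c_2$, the event $G$ occurs, $\Pi_{[-K-1,-K)}\ne\emptyset$ and
$|\cE_{[-K,0)}|\le\delta K$.

On this event, $V$ starts from $s_0$, jumps to $a$, and visits all of
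$\beta=\Pi_{[-K,1)}\setminus\cE$ before leaving it. In the construction of $V$, the
particles of $\Pi_{[-K-1,-K)}$ are present during all these jumps. So by (P2) their
shadows lie in $[-K-2,\infty)$, and the image of $\beta$ under $t\mapsto1-t$ is
$(K+4)$-tidy. Since $|\Pi_{(-K-3,-K)}|\le\delta K$ with probability tending to 1, Lemma
\ref{crit} gives $\gamma=0$. This contradiction proves that $\EE D_I=\infty$.

{\sc The cleaning time.} If $j$ is a gate with $\bar X_0+21<j\le n$, then the particle of
$\Pi_{[j-21,j-20)}$ is the leader of $\Pi_{[j-21,\infty)}$. The worker must visit it before
reaching an abscissa $\ge n$. There are at least $cn$ such particles, outside an event of
probability at most $Ce^{-cn}$. The mirror statement holds on the left. Hence
\[
\PP(D_I\ge n)\le\PP(T_I\ge cn)+Ce^{-cn},
\]
and $\EE T_I=\infty$. \qed

\section{Auxiliary results -- Cleaning a segment around given particles}

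Let $M\ge40$ be an integer. Let $Q\subset[20,M-20]\times S$ have at most $6\log M$ points,
and let $s\in Q$ satisfy $|\bar q-\bar s|\ge19$ for all other $q\in Q$.

A finite set $\beta\subset[1,M)\times S$, disjoint from $Q$, is a \emph{preparation for
$(Q,s)$} if the following holds for every $x\in[-1,0)\times S$ and every configuration
$\omega$ with $\omega_{[-20,M)}=\emptyset$: the walk on $\beta\cup Q\cup\omega$ from $x$
first visits all points of $\beta$, and no others, and then jumps to $s$.

\begin{lemma}\label{prep}
For every $\eps>0$ there is $c_\eps>0$ such that, for all $M$, $Q$ and $s$ as above, there
is an event determined by $\Pi_{[0,M)}$, of probability at least
$c_\eps e^{-(\gamma+\eps)M}$, on which $\Pi_{[0,M)}$ is a preparation for $(Q,s)$.
\end{lemma}

\begin{proof}
The worker will cross most of the segment through tidy blocks, pass $Q$ along fine trails
of particles, and come back to $s$ along a sparse return path. Fix $K\ge10$ such that
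\[
\PP(\Pi_{[0,K)}\mbox{ is $K$-tidy})\ge e^{-(\gamma+\eps/2)K}.
\]
The constants below depend only on $K$, $S$ and $\lambda$.

Let $\rho=1/\lceil C_1\log M\rceil$. Since $d\ge2$ and $S$ has interior points, we can
choose $C_1$ so that $\rho\le1/10$ and $S$ contains at least $6\log M+2$ disjoint open
balls of radius $4\rho$. Two of them contain no height of a point of $Q$. Let $y_1,y_2$ be
their centres. The \emph{cell} at $(t,y_i)$ is the ball in $\R^d$ of radius $\rho/10$ with
this centre.

{\sc The return path.} Let $O=\{\bar q:q\in Q\}\cup\{M\}$. Define
\[
t_1=M-10,\qquad t_{i+1}=t_i-g_i,\qquad g_i=\max\big(\rho,\ \mathrm{dist}(t_i,O)/4\big),
\]
and stop at the first $k$ with $t_k\le\bar s+2$. Then $g_1=5/2$, and $t_k>\bar s+1$ because
$\bar s\in O$.

Fix $o\in O$, and consider those $t_i$ that lie on a given side of $o$ and have $o$ as a
nearest point of $O$. Their indices are consecutive. At most four of them are at distance
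less than $4\rho$ from $o$. For the others, each step multiplies the distance to $o$ by
$3/4$ if they are on the right, and by $5/4$ if they are on the left. So there are at most
$C\log(M/\rho)$ of them, and $k\le C\log^2M$. The \emph{return cells} are the cells at
$(t_i,y_2)$, $1\le i\le k$.

{\sc The outward path.} Call $0$, the points of $O$ and $t_1,\ldots,t_k$ \emph{marked}. A
block $[iK,(i+1)K)\subset[0,M)$ is \emph{free} if its distance from every marked number
exceeds $3K$. The rest of $[0,M)$ has total length at most $C\log^2M$. It is a union of
maximal intervals $[\alpha,\alpha')$ with integer ends. Each of them contains the
$3K$-neighbourhood in $[0,M)$ of a marked number, and so has length at least 30. Over each
such interval we place a \emph{trail} of cells at height $y_1$, with abscissae
\[
\alpha+2,\quad\alpha+4,\quad\alpha+4+\rho,\quad\alpha+4+2\rho,\quad\ldots,\quad\alpha'-2.
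\]
In the last interval, where $\alpha'=M$, the trail stops at $M-8$ instead.

{\sc The event.} We require that the dust over each free block is a translate of a $K$-tidy
configuration, that each cell contains exactly one particle, and that $\Pi_{[0,M)}$ has no
other particles. There are at most $C\log^3M$ cells. They are disjoint and lie outside the
free blocks. So the probability of this event is at least
\[
e^{-(\gamma+\eps/2)M}\,e^{-C\log^2M}\,(c\rho^d)^{C\log^3M}\ge c_\eps e^{-(\gamma+\eps)M}.
\]
It remains to follow the worker on this event. Let $z_i$ be the particle in the $i$th
return cell. Call the points of $Q\cup\omega\cup\{z_1,\ldots,z_k\}$ \emph{foreign}.

{\sc The way out.} Call the trails and the tidy configurations \emph{pieces}, and order them
from left to right. The leader of a piece is also the leader of the union of this piece and
all later ones. We check that the worker cleans the pieces in order and visits no foreign
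particle.

The leader of the first trail is within distance 5 of $x$, and foreign particles are at
distance at least 19. So the worker starts with this leader.

From the leader of a trail, the second particle of the trail is at distance at most
$2+\rho/5$. Later particles of the pieces are at distance at least $2+4\rho/5$, and foreign
particles at distance at least 17. From any further particle of the trail except the last,
the next one is at distance at most $6\rho/5$, and later particles of the pieces are at
distance at least $9\rho/5$. The points of $Q$ and the $z_i$ are at distance at least
$3\rho$ because of their heights, and $\omega$ is at distance at least 7. So the worker
follows the trail to its end.

Over a free block $[iK,(i+1)K)$, the shadows of the walk of the tidy configuration lie in
$[(i-1)K-1,(i+1)K)$. No foreign particle and no later piece has an abscissa there. By (P3),
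the worker cleans the block.

Of any two consecutive pieces, at least one lies over a free block. When the first has been
cleaned, the abscissa of the worker is within 3 of that block. The leader of the second
piece is then at distance at most $2K+1$, while foreign particles are at distance at least
$3K-3>2K+1$. So the worker jumps to this leader.

{\sc The way back.} The last trail ends in the cell at $(M-8,y_1)$. From there $z_1$ is at
distance less than 4, and every other remaining particle is at distance more than 4. So the
worker jumps to $z_1$.

Suppose it is at $z_i$, with $i<k$. Then $z_{i+1}$ is at distance at most $g_i+\rho/5$, and
the later $z_j$ are at distance at least $g_i+4\rho/5$. Every point of $Q\cup\omega$ is at
distance at least $\max(4\rho,\mathrm{dist}(t_i,O))=4g_i$ from $(t_i,y_2)$, and hence at
distance more than $3g_i$ from $z_i$. So the worker jumps to $z_{i+1}$.

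Finally, $s$ is within distance 4 of $z_k$, and all other points of $Q\cup\omega$ are at
distance more than 9. So the worker jumps to $s$.
\end{proof}

\section*{Appendix}

\subsection*{Adding and erasing particles}

The process $\Pi$ is mixing under integer translations, since its restrictions to the sets
$[i,i+1)\times S$ form an i.i.d.\ sequence after translation. We also use the multivariate
Mecke formula \cite[Theorem 4.4]{LP}: for measurable $f\ge0$,
\begin{equation}\label{mecke}
\EE\sum_q f(q,\Pi)=\int\EE f(q,\Pi\cup q)\,\mu^m(dq),
\end{equation}
where the sum is over $m$-tuples of distinct points of $\Pi$. It has three consequences, in
which $B$ is a measurable set of configurations.

{\bf (M1)} If $\PP(\Pi\in B)=0$, then $\PP(\Pi\cup q\in B)=0$ for $\mu^m$-almost every $q$.

Indeed, take $f(q,\Pi)=\one\{\Pi\in B\}$.

{\bf (M2)} If $\cQ$ is a measurable map from configurations to finite sets, then
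\[
\int\PP\big(\Pi\cup q\in B,\ \cQ(\Pi\cup q)=\{q_1,\ldots,q_m\}\big)\,\mu^m(dq)\le m!\,\PP(\Pi\in B).
\]
Indeed, at most $m!$ tuples enumerate $\cQ(\Pi)$.

{\bf (M3)} The probability that $\Pi_{[0,K)}$ can be brought into $B$ by erasing exactly $m$
particles is at most $\frac{(\kappa K)^m}{m!}\,\PP(\Pi_{[0,K)}\in B)$.

Indeed, by \eqref{mecke} this is the expected number of $m$-point subsets of $\Pi_{[0,K)}$
whose erasure gives an element of $B$.

\end{document}
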